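\documentclass[leqno,11pt]{amsart}
\usepackage{bm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\bu}{\bm u}
\newcommand{\bb}{\bm b}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\be}{\bm e}
\newcommand{\bo}{\bm\omega}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[An integral test for axisymmetric solutions]{An integral test for local regularity of axisymmetric solutions to the 3D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(R)$ be the scale-invariant $L^q_tL^p_x$ norm of the meridional velocity of an axisymmetric suitable weak solution on the cylinder of radius $R$ about a given point, where $\frac3p+\frac2q<2$. We prove that the point is regular if
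$$
\int_0\exp\big(-N\,G(R)^{\frac q{q-1}}\big)\frac{\dd R}{R}=\infty .
$$
This raises the admissible power of $\ln\ln\frac1R$ in the criterion of Chen, Tsai and Zhang from less than $\frac1{64}$ to $1-\frac1q$, and it shows that a bound along one sequence of radii suffices. The test is sharp for the linear equation of the swirl, up to the value of $N$. For the scaled dissipation we pass this linear threshold: any bound $O(\ln\ln\frac1R)$ implies regularity.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how fast the scale-invariant quantities of an axisymmetric flow must grow at a singular point. We start from the incompressible Navier--Stokes equations in three dimensions,
\begin{equation}\label{NS}
\partial_t\bu+(\bu\cdot\nabla)\bu-\Delta\bu+\nabla\Pi=0,\qquad\nabla\cdot\bu=0,
\end{equation}
and from the class of solutions used in the partial regularity theory of L.~Caffarelli, R.~Kohn and L.~Nirenberg \cite{CKN} and F.~Lin \cite{Lin}. For $z_0=(x_0,t_0)$ write $Q(z_0,R)=B(x_0,R)\times(t_0-R^2,t_0)$. The center is omitted when it is the origin. On any cylinder we put $L^{p,q}=L^q_tL^p_x$ and $\|f\|_V=\|f\|_{L^{2,\infty}}+\|\nabla f\|_{L^2}$.

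\begin{defn}
A suitable weak solution in $Q(1)$ is a distributional solution of \eqref{NS} with $\bu\in V(Q(1))$ and $\Pi\in L^{3/2}(Q(1))$ such that
$$
\partial_t|\bu|^2-\Delta|\bu|^2+2|\nabla\bu|^2+\nabla\cdot\big((|\bu|^2+2\Pi)\bu\big)\le0
$$
in distributions. A point $z_0$ is regular if $\bu$ is bounded in some $Q(z_0,R)$, and singular otherwise.
\end{defn}

The usual scale-invariant quantities at the origin are
\begin{gather*}
A(R)=\frac1R\|\bu\|_{L^{2,\infty}(Q(R))}^2,\qquad E(R)=\frac1R\iint_{Q(R)}|\nabla\bu|^2,\\
C(R)=\frac1{R^2}\iint_{Q(R)}|\bu|^3,\qquad D(R)=\frac1{R^2}\iint_{Q(R)}|\Pi|^{3/2},\qquad\E=A+E+D.
\end{gather*}

All solutions below are axisymmetric. Thus $\bu=\bb+u^\theta\be_\theta$ with $\bb=u^r\be_r+u^3\be_3$, and $u^r,u^\theta,u^3,\Pi$ depend only on $r=\sqrt{x_1^2+x_2^2}$, $x_3$ and $t$. The function $\Gamma=ru^\theta$ obeys
\begin{equation}\label{Gamma}
\partial_t\Gamma+\bb\cdot\nabla\Gamma=\Big(\Delta-\frac2r\partial_r\Big)\Gamma .
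\end{equation}
We call $(p,q)$ \emph{admissible} if $1<p,q\le\infty$ and $\frac3p+\frac2q<2$. We write $p',q'$ for the conjugate exponents, and set
$$
G(R)=R^{1-\frac3p-\frac2q}\|\bb\|_{L^{p,q}(Q(R))},\qquad\Lambda(R)=\ln\ln\frac{100}R .
$$
The letter $N$ denotes positive constants depending at most on $(p,q)$, while $N_*$ may also depend on the solution.

Flows without swirl are regular \cite{Lad,UY}. With swirl, H.~Chen, D.~Fang and T.~Zhang \cite{CFZ} showed that H\"older decay of $\Gamma$ at the axis is enough. It was relaxed to decay of order $|\ln r|^{-k}$, with $k=2$ by Z.~Lei and Q.~Zhang \cite{LZ}, $k=\frac32$ by D.~Wei \cite{Wei} and $k=\frac54$ by S.~Palasek \cite{Pal26}. Type I singularities were excluded in \cite{CSTY1,CSTY2,KNSS}, and G.~Seregin \cite{Ser20} proved regularity when one of $A,E,C$ stays bounded as $R\to0$. Recent criteria of other kinds can be found in \cite{CIV,Zhang}.

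The slightly supercritical criteria allow a small power of $\Lambda$. X.~Pan \cite{Pan} assumed $r|\bu|\le N_*\Lambda(r)^{0.028}$, and Seregin \cite{Ser22} assumed that the scaled $L^{3,4}$ and $L^{10/3}$ norms of $\bu$ are $O(\Lambda^{1/224})$. H.~Chen, T.-P.~Tsai and T.~Zhang \cite[Theorem 1.3]{CTZ} proved regularity if $\frac3p+\frac2q=2-\gamma$, $0<\gamma<1$, and
\begin{equation}\label{ctz}
G(R)\le N_*\Lambda(R)^\alpha,\qquad\alpha<\frac\gamma{48+16\gamma},
\end{equation}
uniformly over all nearby centers on the axis. Z.~Lei and X.~Ren \cite[Theorem D]{LR} obtained a criterion at a single point,
\begin{equation}\label{lr}
E(R)\le N_*\Lambda(R)^\mu\quad\text{for some small absolute }\mu>0,
\end{equation}
and asked whether $\Lambda^\mu$ can be replaced by $|\ln R|$. Blow-up rates with a small power of the double logarithm are known for the norms in $L^3$ \cite{Pal21}, $L^{3,\infty}$ \cite{OP} and $\dot B^{-1}_{\infty,\infty}$ \cite{CTZ}.

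In the statements that follow, $(\bu,\Pi)$ is an axisymmetric suitable weak solution in $Q(1)$ and $(p,q)$ is admissible. Our results rest on two propositions, each of which involves only one scale.

\begin{prop}\label{osc}
For $0<R\le\frac14$,
$$
\sup_{Q(R/4)}|\Gamma|\le\Big(1-e^{-N(1+G(R)^{q'})}\Big)\sup_{Q(R)}|\Gamma| .
$$
\end{prop}

\begin{prop}\label{small}
There is $N$ such that the origin is regular whenever, for some $0<R\le\frac14$, we have $G(R)<\infty$ and
$$
\sup_{Q(R)}|\Gamma|\le\exp\big(-(2+G(R))^N\big).
$$
\end{prop}

\textit{Remark.} Proposition \ref{small} is modeled on \cite[Theorem C]{LR}, which implies that at a singular origin
\begin{equation}\label{LRC}
\sup_{Q(R)}|\Gamma|\ge N^{-1}\big(2+C(R)+D(R)\big)^{-3}.
\end{equation}
Our threshold is exponentially small, but it does not involve the pressure. This is why the main theorem needs no control of the remaining scales.

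\begin{thm}\label{thm1}
There is $N_0=N_0(p,q)$ such that the origin is regular if
\begin{equation}\label{test}
\int_0^{1/4}\exp\big(-N_0\,G(R)^{q'}\big)\frac{\dd R}R=\infty .
\end{equation}
In particular, it is regular in each of the following cases:
\begin{enumerate}
\item[(i)] $G(R)\le\big(\Lambda(R)/N_0\big)^{1-\frac1q}$ for all small $R$;
\item[(ii)] $\liminf_{R\to0}G(R)<\infty$.
\end{enumerate}
\end{thm}

Hence \eqref{ctz} suffices at one center and with any $\alpha<1-\frac1q$. The pairs $(\frac74,\infty)$ and $(3,4)$ replace the exponents $0.028$ and $\frac1{224}$ by any numbers below $1$ and $\frac34$, respectively. By (ii), $A(R)$ and $C(R)$ tend to infinity at a singular point.

Condition \eqref{test} resembles the tests of Wiener and Petrovskii, and it is sharp as far as \eqref{Gamma} is concerned. Lemma \ref{example} gives a divergence-free drift with $G\le N\Lambda^{1-1/q}$ for all $1<\frac3p+\frac2q<2$, and with scaled dissipation at most $N\Lambda$, for which a solution of \eqref{Gamma} does not tend to zero at the origin. The next theorem shows that the vorticity equation excludes this behavior for \eqref{NS}. It gives \eqref{lr} with $\mu=1$ and no smallness.

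\begin{thm}\label{thm2}
The origin is regular if $\displaystyle\limsup_{R\to0}E(R)/\Lambda(R)<\infty$.
\end{thm}

We also raise the exponent $\frac1{48}-$ in the Besov blow-up rate of \cite[Theorem 1.4]{CTZ} to $1-$.

\begin{thm}\label{thm3}
If $(\bu,\Pi)$ is an axisymmetric suitable weak solution in $\R^3\times(-1,0)$ and the origin is singular, then
$$
\limsup_{t\to0}\ \frac{\ln\Lambda(-t)}{\Lambda(-t)}\,\|\bb(\cdot,t)\|_{\dot B^{-1}_{\infty,\infty}(\R^3)}>0 .
$$
\end{thm}

We do not settle the question of Lei and Ren, and we do not claim that these results are optimal for \eqref{NS} itself. We reach a single logarithm only for the $L^3$ norm and swirl of one sign.

\begin{thm}\label{thm4}
There is an absolute $\mu>0$ such that, if $u^\theta\ge0$ and the origin is singular, then
$$
\limsup_{t\to0}\ |\ln(-t)|^{-\mu}\,\|\bu(\cdot,t)\|_{L^3(B(1))}=\infty .
$$
\end{thm}

We use the following standard consequences of $\varepsilon$-regularity \cite{CKN,Lin,NRS,GKT}. The singular set has one-dimensional Hausdorff measure zero, and so lies on the axis. In a full neighborhood of a regular point with $t<0$, $\bu$ and all its spatial derivatives are continuous. A point $z_0$ is regular if $\bu\in L^{6,\infty}(Q(z_0,R))$ for some $R$. Finally, by \cite[Lemma 2.1]{CTZ},
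\begin{equation}\label{locmax}
\sup_{Q(R/2)}|\Gamma|\le N\Big(\frac{1+A(R)}R\Big)^{5/2}\|\Gamma\|_{L^2(Q(R))}<\infty,\qquad0<R<1 .
\end{equation}

\section{Proof of Proposition \ref{osc}}

On a time interval of length $R^2/G(R)^{q'}$ the drift has unit size, at the price of a small viscosity. We therefore prove a Harnack estimate whose logarithmic form is uniform in the viscosity. The tools are Moser's iteration \cite{Mos}, the treatment of divergence-free drifts in \cite{NU}, and the favorable axis term used in \cite{CSTY2,CTZ}.

Let $0<\nu\le1$. Let $\beta\in L^2(Q(1))$ be a divergence-free field such that, in $Q(1)$,
\begin{equation}\label{drift}
\beta=\beta_1+\beta_2+\nabla\cdot\Psi,\qquad\|\beta_1\|_{L^{p,q}},\ \|\beta_2\|_{L^{4,2}},\ \|\Psi\|_{L^{\infty,4}}\le1 .
\end{equation}
Let $\Gamma$ be a bounded axisymmetric function with $\nabla\Gamma,\,r^{-1}\partial_r\Gamma\in L^2(Q(1))$. Assume that it solves
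$$
\partial_t\Gamma+\beta\cdot\nabla\Gamma=\nu\Big(\Delta-\frac2r\partial_r\Big)\Gamma
$$
classically for $r>0$, and that for a.e.\ $t$ it is smooth and vanishes on the axis. The swirl of a suitable weak solution has this regularity, because $r^{-1}\partial_r\Gamma$ is a component of the vorticity.

Fix $M>\sup|\Gamma|$ and a sign, and put $H=-\nu\ln(1\pm\Gamma/M)$. Then $H$ is bounded, $H\ge-\ln2$, $H=0$ on the axis, and
$$
\partial_tH+\beta\cdot\nabla H+|\nabla H|^2=\nu\Big(\Delta-\frac2r\partial_r\Big)H .
$$
Set $\LL=\partial_t+\beta\cdot\nabla+\nu\Delta+\frac{2\nu}r\partial_r$. For $\Phi\in C^2(\R)$ and smooth $\phi=\phi(|x|,t)$ vanishing near $|x|=1$,
\begin{multline}\label{id}
\int\Phi(H)\phi\dd x\Big|_s^t+\int_s^t\!\!\int(\Phi'+\nu\Phi'')(H)|\nabla H|^2\phi\\
=\int_s^t\!\!\int\Phi(H)\LL\phi+4\pi\nu\,\Phi(0)\int_s^t\!\!\int_{r=0}\phi\dd x_3 .
\end{multline}
To see this, first cut off the set $\{r<\varepsilon\}$. The error is at most a constant times the $L^2$ norm of $|\beta|+|\nabla H|$ on $\{r<2\varepsilon\}$, which tends to zero. Then integrate the term $\frac2r\partial_r\Phi(H)$ by parts at almost every time.

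Let $\mathcal Q=B(\sigma)\times I\subset Q(1)$ with $\sigma\ge\frac14$. Suppose that $\phi(\cdot,t)$ is supported in $B(\sigma)$ and $|\partial_t\phi|+|\nabla\phi|+|\nabla^2\phi|\le N\delta^{-2}$. Then, for some $\vartheta=\vartheta(p,q)>0$,
\begin{equation}\label{cut}
\int_I\Big|\int g^2\LL\phi\dd x\Big|\dd t\le N\delta^{-2}\|g\|_{V(\mathcal Q)}^{2-\vartheta}\|g\|_{L^2(\mathcal Q)}^{\vartheta}.
\end{equation}
For $\beta_1$ and $\beta_2$ this follows from H\"older's inequality and \eqref{interp}. For $\Psi$, integrate by parts and use $\|g\|_{L^{2,4}}^2\le\|g\|_V\|g\|_{L^2}$.

\begin{lem}[local maximum estimate]\label{lemmax}
Let $\hat H=\max(H,1)$ and $0<\kappa<2$. Then $\sup_{Q(1/4)}\hat H\le N(\kappa)\|\hat H\|_{L^\kappa(Q(1/2))}$.
\end{lem}

\begin{proof}
Let $m\ge1$ and $g=\hat H^m$. The function $\Phi(H)=g^2$ is convex in $H$, and $\Phi'(H)|\nabla H|^2\ge\frac2m|\nabla g|^2$. After mollifying $\Phi$ we may use \eqref{id} and drop $\Phi''$. Since $g\ge1$, the axis term is at most $N\|g\|_{L^2}^2$. Hence, for $\frac14\le\sigma<\sigma+\delta\le\frac12$,
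$$
\|g\|_{V(Q(\sigma))}^2\le Nm\delta^{-2}\|g\|_{V(Q(\sigma+\delta))}^{2-\vartheta}\|g\|_{L^2(Q(\sigma+\delta))}^\vartheta .
$$
Young's inequality and Lemma \ref{iter} give $\|g\|_{V(Q(\sigma))}\le N(m/\delta)^N\|g\|_{L^2(Q(\sigma+\delta))}$. Since $V\subset L^{10/3}$, iteration over $m=(5/3)^j$ yields
$$
\sup_{Q(\sigma)}\hat H\le N\delta^{-N}\|\hat H\|_{L^2(Q(\sigma+\delta))}\le\frac12\sup_{Q(\sigma+\delta)}\hat H+N(\kappa)\delta^{-N(\kappa)}\|\hat H\|_{L^\kappa(Q(1/2))}.
$$
Apply Lemma \ref{iter} once more.
\end{proof}

In the next two lemmas $g=e^{-mH}$ with $0<m\le\frac1{4\nu}$. For $\Phi(H)=g^2$ we have $\Phi'+\nu\Phi''\le-m\Phi$. So \eqref{id} gives, for $\phi\ge0$,
\begin{equation}\label{back}
\int g^2\phi\dd x\Big|_s^t\ge\frac1m\int_s^t\!\!\int|\nabla g|^2\phi+4\pi\nu\int_s^t\!\!\int_{r=0}\phi\dd x_3+\int_s^t\!\!\int g^2\LL\phi .
\end{equation}
Let $P(\sigma)=B(\sigma)\times(-1,-1+\sigma^2)$.

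\begin{lem}[initial lower bound]\label{leminit}
$|\{H\le N\}\cap P(\frac12)|\ge N^{-1}$.
\end{lem}

\begin{proof}
Let $\frac14\le m\le\frac1{4\nu}$ and $\frac14\le\sigma<\sigma+\delta\le\frac12$. In \eqref{back} take $\phi$ equal to $1$ on $P(\sigma)$ and vanishing near the top and the side of $P(\sigma+\delta)$. By \eqref{cut}, Young's inequality and Lemma \ref{iter},
\begin{equation}\label{cacc}
\nu+\|g\|_{V(P(\sigma))}^2\le N(m/\delta)^N\|g\|_{L^2(P(\sigma+\delta))}^2 .
\end{equation}
Put $m_j=\frac14(\frac53)^j$ and $\sigma_j=\frac38+2^{-j-3}$, and let $n$ be the last index with $m_n\le\frac1{4\nu}$. For $j<n$, \eqref{cacc} gives
$$
\|e^{-H}\|_{L^{2m_{j+1}}(P(\sigma_{j+1}))}\le N^{(j+1)/m_j}\|e^{-H}\|_{L^{2m_j}(P(\sigma_j))},
$$
and the product of these constants is bounded independently of $n$. For $m=m_n$ we keep instead the term $\nu>\frac3{20m_n}$ in \eqref{cacc}, with $\sigma=\frac14$ and $\delta=\frac18$. This gives
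$$
\|e^{-H}\|_{L^{2m_n}(P(3/8))}\ge(Nm_n^N)^{-1/(2m_n)}\ge N^{-1}.
$$
Thus $\iint_{P(1/2)}e^{-H/2}\ge N^{-1}$. The lemma follows because $e^{-H}\le2$.
\end{proof}

\begin{lem}[weak Harnack inequality]\label{lemweak}
There is $\kappa=\kappa(p,q)\in(0,\frac12]$ such that $|\{H\ge k\}\cap Q(\frac12)|\le Nk^{-\kappa}$ for all $k\ge4$.
\end{lem}

\begin{proof}
Take $m=1/k$, so that $g^2\le1+2m$. Use \eqref{back} with $\phi=\varphi(x)^2$, where $\varphi=1$ on $B=B(\frac34)$. We get $m^{-1}\|\varphi\nabla g\|_{L^2}^2\le N+N\|\varphi\nabla g\|_{L^2}$, and hence
\begin{equation}\label{grad}
\int_{-1}^0\!\int_B|\nabla g|^2\le Nm .
\end{equation}
Fix a radial $0\le\zeta\in C_c^\infty(B)$, positive on $\overline{B(1/2)}$, with $\int\zeta=1$. Put $y(t)=\int g^2\zeta\dd x$ and $\kappa=1-1/\min(p,q,2)$. By \eqref{grad}, Poincar\'e's inequality and the bound on $g$,
$$
\|g^2-y\|_{L^{1/\kappa}(B\times(-1,0))}\le Nm^\kappa .
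$$
Since $\int\LL\zeta\dd x=-4\pi\nu\int_{r=0}\zeta\dd x_3$, it follows from \eqref{back} that for $s<t$
$$
y(t)-y(s)\ge\int_s^t\!\!\int(g^2-y)\LL\zeta+4\pi\nu\int_s^t(1-y)\int_{r=0}\zeta\dd x_3\ge-Nm^\kappa .
$$
Here the term with $\Psi$ is integrated by parts and bounded by \eqref{grad}.

By Lemma \ref{leminit} and \eqref{grad}, there is a time $s<-\frac34$ at which $\|\nabla g\|_{L^2(B)}^2\le Nm$, and $g^2\ge1-Nm$ on a subset of $B$ of measure at least $N^{-1}$. Poincar\'e's inequality gives $y(s)\ge1-Nm^{1/2}$. Therefore $\int(1+2m-g^2)\zeta\dd x\le Nm^\kappa$ for all $t>-\frac34$. The factor $1+2m-g^2$ is nonnegative, and it is at least $1-e^{-2}$ where $H\ge k$.
\end{proof}

\begin{lem}[strong Harnack inequality]\label{lemstrong}
$\sup_{Q(1/4)}|\Gamma|\le(1-e^{-N/\nu})\sup_{Q(1)}|\Gamma|$.
\end{lem}

\begin{proof}
Lemma \ref{lemweak} bounds $\hat H$ in $L^{\kappa/2}(Q(\frac12))$, so $H\le N$ in $Q(\frac14)$ by Lemma \ref{lemmax}. This means that $1\pm\Gamma/M\ge e^{-N/\nu}$ there. Let $M\downarrow\sup|\Gamma|$.
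\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
We prove slightly more. Suppose that $\Gamma$ solves \eqref{Gamma} in $Q(R)$, in the sense above, with a divergence-free drift $\bb=\bb_1+\bb_2$. Put
$$
\lambda=2+\big(R^{1-\frac3p-\frac2q}\|\bb_1\|_{L^{p,q}(Q(R))}\big)^{q'}+\big(R^{-\frac34}\|\bb_2\|_{L^{4,2}(Q(R))}\big)^2 .
$$
For $-R^2/16<t_0\le0$, the function $\Gamma(Rx,t_0+R^2t/\lambda)$ solves the equation with $\nu=1/\lambda$ and $\beta=\frac R\lambda\bb(Rx,t_0+R^2t/\lambda)$. This drift satisfies \eqref{drift}. Applying Lemma \ref{lemstrong} for every such $t_0$, we obtain
\begin{equation}\label{osc2}
\sup_{Q(R/4)}|\Gamma|\le(1-e^{-N\lambda})\sup_{Q(R)}|\Gamma| .
\end{equation}
The proposition is the case $\bb_2=0$.
\end{proof}

\section{Local energy estimates}

In this section $p<\infty$ and $K\ge2$, so that constants can be absorbed in $K^N$. Neither estimate involves the pressure. The first uses the local pressure projection of J.~Wolf \cite{Wolf}.

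\begin{lem}\label{energy}
Let $(\bu,\Pi)$ be an axisymmetric suitable weak solution in $Q(1)$ with $\|\bb\|_{L^{p,q}(Q(1))}\le K$ and $|\Gamma|\le1$. Then $\bu=\bv+\bw$ in $Q(\frac34)$, where $\bw$ is bounded, continuous, and the gradient of an axisymmetric harmonic function. Moreover, with $\gamma(t)=\|\bw(t)\|_{C^1(B(3/4))}$,
$$
\|\bv\|_{V(Q(3/4))}\le K^N,\qquad\|\gamma\|_{L^q}\le NK .
$$
\end{lem}

\begin{proof}
Let $\sigma_j=\frac78-2^{-j-3}$, $B_j=B(\sigma_j)$ and $Q_j=Q(\sigma_j)$. Let $P_jf$ be the mean-zero pressure of the steady Stokes system in $B_j$ with force $f$ and zero boundary values. For $1<s<\infty$ we have (see \cite[Chapter IV]{Galdi})
$$
\|P_jf\|_{L^s}\le N(s)\|f\|_{W^{-1,s}},\qquad\|\nabla P_jf\|_{L^s}\le N(s)\|f\|_{L^s}.
$$
Also $\nabla P_j$ is the identity on gradients, and $P_jf$ is harmonic if $\nabla\cdot f=0$.

Put $\bw_j=\nabla P_j\bu$ and $\bv_j=\bu-\bw_j$. As $\bu$ is bounded and weakly continuous in $L^2$, the field $\bw_j$ is bounded and continuous away from $\partial B_j$. In $B_j$ we have
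\begin{equation}\label{nest}
\bv_j=\bv_{j+1}-\nabla P_j\bv_{j+1},\qquad\Delta\bu=\Delta\bv_{j+1}.
\end{equation}
Define
$$
\pi_j=P_j\Delta\bv_{j+1}-P_j\nabla\cdot(\bv_j\otimes\bu+\bw_j\otimes\bv_j).
$$
Applying $P_j$ to \eqref{NS} shows that $\partial_tP_j\bu\in L^{3/2}(Q_j)$, and that $\pi_j=\Pi+\partial_tP_j\bu+\frac12|\bw_j|^2$ up to a function of $t$. In particular $\bw_j$ is smooth in $x$ and $W^{1,3/2}$ in $t$ inside $B_j$, so we may multiply \eqref{NS} by $2\bw_j$. Subtracting the result from the local energy inequality gives
\begin{equation}\label{lei}
\partial_t|\bv_j|^2-\Delta|\bv_j|^2+2|\nabla\bv_j|^2+\nabla\cdot\big(|\bv_j|^2\bu+2\pi_j\bv_j\big)\le-2\bv_j\cdot(\bv_j\cdot\nabla)\bw_j .
\end{equation}

Since $|u^\theta|\le1/r$, both $\bu$ and $\bw_j$ have norm at most $NK$ in $(L^{p,q}+L^{7/4,\infty})(Q_j)$. The pair $(\frac74,\infty)$ is admissible. For $j\ge1$ let
$$
Y_{j-1}=\|\bv_j\|_{V(Q_{j-1})},\qquad X_j=\|\bv_j\|_{L^{2p',2q'}(Q_j)}+\|\bv_j\|_{L^{14/3,2}(Q_j)} .
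$$
By \eqref{nest} and \eqref{interp}, $X_j\le NK^\vartheta Y_j^{1-\vartheta}$. Test \eqref{lei} with a cut-off equal to $1$ on $Q_{j-1}$ and supported at distance $2^{-j-4}$ from the parabolic boundary of $Q_j$. Use interior estimates for the harmonic field $\bw_j$. The first part of $\pi_j$ has $L^2$ norm at most $NY_j$. For the second part use the Stokes estimate with $s=(2p')'$ and $s=(14/3)'$. We find
$$
Y_{j-1}^2\le N^j\big(Y_jX_j+KX_j^2\big)\le N^jK^3(1+Y_j)^{2-\vartheta}.
$$
Interior estimates also give $Y_j\le N_*N^j$, so $(1+Y_j)^{(1-\vartheta/2)^j}\to1$. Iteration now yields $Y_0\le K^N$. Take $\bv=\bv_1$ and $\bw=\bw_1$.
\end{proof}

The second estimate localizes the argument of \cite{CFZ,LZ} for $\Omega=\omega^\theta/r$ and $J=\omega^r/r$, where $\bo=\nabla\times\bu$. We add $\omega^3$ to these unknowns in order to allow $q<2$.

\begin{lem}\label{vort}
There is an absolute $c_0>0$ with the following property. Let $\bu$ be axisymmetric, divergence-free, and continuous on $\overline{Q(1)}$ together with its spatial derivatives. Let $\bo$ solve the vorticity equation of \eqref{NS}. If, in $Q(1)$,
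$$
\|\bb\|_{L^{p,q}}+\|\bo\|_{L^2}\le K,\qquad|\Gamma|\le c_0\ln^{-2}(e/r),
$$
then $\|\bo\|_{L^{2,\infty}(Q(1/2))}\le K^N$.
\end{lem}

\begin{proof}
With $\mathcal D=\partial_t+\bb\cdot\nabla-\Delta$, the smooth functions $W=(\Omega,J,\omega^3)$ satisfy
\begin{gather*}
\Big(\mathcal D-\frac2r\partial_r\Big)\Omega=-\frac{2\Gamma}{r^2}J,\qquad
\Big(\mathcal D-\frac2r\partial_r\Big)J=(\omega^r\partial_r+\omega^3\partial_3)\frac{u^r}r,\\
\mathcal D\omega^3=(\omega^r\partial_r+\omega^3\partial_3)u^3 .
\end{gather*}
Let $\frac12\le\sigma<\sigma'=\sigma+\delta\le1$. Let $\varphi(|x|,t)$ be a cut-off between $Q(\sigma)$ and $Q(\sigma+\frac\delta3)$, and let $\chi(|x|)$ be one between $B(\sigma+\frac{2\delta}3)$ and $B(\sigma')$. Test the system with $\varphi^2W$. The axis terms have the good sign, and the cut-off terms are at most $N\delta^{-2}K\|W\|_{L^{2p',2q'}(Q(\sigma'))}^2$. By \eqref{hardy}, the source in the first equation contributes at most $Nc_0\|\nabla(\varphi W)\|_{L^2}^2$.

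For the other two sources, split $\bb=\bb_1+\bb_2$ with $\bb_1=\nabla\times(-\Delta)^{-1}(\chi\omega^\theta\be_\theta)$. The function $U=b_1^r/r$ solves $(\Delta+\frac2r\partial_r)U=\partial_3(\chi\Omega)$, and $\int\Delta U\,\frac1r\partial_rU\dd x\ge0$ by integration by parts. Together with $\|\nabla^2\bb_1\|_{L^2}=\|\nabla(\chi\Omega\,r\be_\theta)\|_{L^2}$, this gives
$$
\|\nabla^2U\|_{L^2(\R^3)}+\|\nabla^2b_1^3\|_{L^2(\R^3)}\le N\|\nabla(\chi\Omega)\|_{L^2}.
$$
Note that $\omega^r\be_r+\omega^3\be_3=\nabla\times(u^\theta\be_\theta)$. For $(f,h)=(J,U)$ or $(\omega^3,b_1^3)$, we integrate by parts and apply \eqref{hardy} to $\nabla h$:
\begin{align*}
\Big|\int\varphi^2f\,(\omega^r\partial_r+\omega^3\partial_3)h\dd x\Big|&\le\|u^\theta\nabla h\|_{L^2(B(1))}\|\nabla(\varphi^2f)\|_{L^2}\\
&\le Nc_0\|\nabla(\chi\Omega)\|_{L^2}\|\nabla(\varphi^2f)\|_{L^2}.
\end{align*}
The field $\bb_2$ is harmonic where $\chi=1$, and $\|\bb_2\|_{L^p(B(1))}\le N\delta^{-1}\|\bb\|_{L^p(B(1))}$ by the Calder\'on--Zygmund inequality. Hence $|\nabla\bb_2|+|\nabla(b_2^r/r)|\le N\delta^{-N}\|\bb(t)\|_{L^p(B(1))}$ on the support of $\varphi$. As $|\omega^r|\le|J|$, its contribution is at most $N\delta^{-N}K\|W\|_{L^{2p',2q'}(Q(\sigma'))}^2$. In total,
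$$
\|W\|_{V(Q(\sigma))}^2\le Nc_0\|W\|_{V(Q(\sigma'))}^2+N\delta^{-N}K\|W\|_{L^{2p',2q'}(Q(\sigma'))}^2,
$$
where the first $N$ is absolute. Choose $c_0$ so that $Nc_0\le\frac14$. Since $|W|\le|\bo|/r$, we have $\|W\|_{L^{1/2}(Q(1))}\le NK$. Now \eqref{interp}, Young's inequality and Lemma \ref{iter} give $\|W\|_{V(Q(1/2))}\le K^N$. Finally $|\bo|\le|W|$.
\end{proof}

\section{Proof of Proposition \ref{small}}

As in \cite{LR}, we enclose the origin between two well-chosen horizontal slices and a well-chosen initial time. Here the slices move with the harmonic part of the velocity, and the only quantitative information needed on them is a modulus of continuity for $\Gamma$.

By scaling and H\"older's inequality we may take $R=1$ and $p<\infty$. Put $K=2+G(1)$ and $\varepsilon=\sup_{Q(1)}|\Gamma|\le1$. Let $\bv,\bw,\gamma$ be given by Lemma \ref{energy}.

\medskip
\noindent\textit{Step 1. Moving cylinders.}
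Since $q>1$, there is $\rho_0=K^{-N}\le\frac1{100}$ with $\int_{-2\rho_0^2}^0\gamma\dd t\le\frac1{100}$. On the axis $\bw=w^3\be_3$. For $|a|\le\frac13$ and $-2\rho_0^2\le t\le0$, define $Z(a,t)$ by
$$
\partial_tZ=w^3(Z\be_3,t),\qquad Z(a,0)=a .
$$
Then $Z$ is Lipschitz, $|Z-a|\le\frac1{100}$ and $\frac12\le\partial_aZ\le2$. For $-\rho_0^2\le t_0<0$ and $\rho\le\rho_0$, let $B_t=B(Z(a,t)\be_3,\rho)$, $I=(t_0-\rho^2,t_0)$, and
$$
\tilde Q(a,t_0,\rho)=\{(x,t):t\in I,\ x\in B_t\},\qquad\M(a,t_0,\rho)=\sup_{\tilde Q(a,t_0,\rho)}|\Gamma| .
$$
Let $\bar v(t)$ be the mean of $|\bv|$ over $B_t$, and set
$$
F(a,t_0,\rho)=\rho^{-1}\iint_{\tilde Q(a,t_0,\rho)}|\nabla\bv|^2+\rho^{-2/3}\|\bar v\|_{L^{3/2}(I)}^2 .
$$
By H\"older's inequality,
\begin{equation}\label{Fbound}
F\le N\rho^{-1}\int_I\big(\|\nabla\bv\|_{L^2(B_t)}^2+\|\bv\|_{L^6(B_t)}^2\big)\dd t .
\end{equation}

In the frame moving with $Z(a,t)\be_3$, the function $\Gamma$ solves \eqref{Gamma} with drift $\bv+\tilde\bw$, where $|\tilde\bw|=|\bw-\partial_tZ\,\be_3|\le N\rho\gamma(t)$. Apply \eqref{osc2} with the admissible pair $(\infty,\min(q,\frac32))$, taking for $\bb_2$ the difference between $\bv$ and its mean over $B_t$. Then $\lambda\le(K+F)^N$.

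Call $\rho$ \emph{favorable} at $(a,t_0)$ if $F\le K^{N_1}$, where $N_1(p,q)$ is fixed large enough for Steps 2 and 3. We have shown that there is $\kappa=\exp(-K^N)$ such that
\begin{equation}\label{fav}
\M(a,t_0,\rho/4)\le4^{-2\kappa}\M(a,t_0,\rho)\quad\text{for favorable }\rho .
\end{equation}
We may assume that $(K/\rho_0)^\kappa\le2$.

\medskip
\noindent\textit{Step 2. Two slices.}
Let $m(x_3,t)$ be the $H^1$ norm of $\bv(\cdot,x_3,t)$ on the disc $\{r<\frac14\}$ if $|x_3|<\frac12$, and zero otherwise. Let $m^*$ be its Hardy--Littlewood maximal function in $x_3$. Both have $L^2$ norm at most $K^N$. We choose $a_-\in(-\frac14,-\frac18)$ and $a_+\in(\frac18,\frac14)$ such that, for $a=a_\pm$,
\begin{equation}\label{slice}
\sup_{\rho\le\rho_0}\frac1\rho\int_{a-2\rho}^{a+2\rho}\!\int_{-2\rho_0^2}^0m(Z(a',t),t)^2\dd t\dd a'+\int_{-2\rho_0^2}^0m^*(Z(a,t),t)^2\dd t\le K^N .
\end{equation}
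By the weak $(1,1)$ maximal inequality and Chebyshev's inequality, this holds on a set of positive measure in each interval. The map $(Z(a,t),t)\mapsto a$ is Lipschitz, so it sends the singular set to a null set. We may thus also require that the two curves $(Z(a_\pm,t)\be_3,t)$, $t<0$, consist of regular points.

Fix $a=a_\pm$ and $t_0$. Put $\rho_j=4^{-j}\rho_0$ and $f(t)=m^*(Z(a,t),t)$. The first term of $F$ is at most $K^N$ by \eqref{slice}. For the second, \eqref{trud} gives $\bar v\le N|\ln\rho|^{1/2}f$, and H\"older's inequality gives
$$
\rho^{-2/3}\|f\|_{L^{3/2}(I)}^2\le N\int_I\Big(\frac{t_0-t}{\rho^2}\Big)^{1/6}f(t)^2\dd t .
$$
The sum of the right side over all $\rho=\rho_j$ is at most $N\|f\|_{L^2}^2$. Hence $\sum_{j<n}F(a,t_0,\rho_j)\le K^Nn$ for every $n$, and at least half of $\rho_0,\dots,\rho_{n-1}$ are favorable. By \eqref{fav},
\begin{equation}\label{side}
\M(a_\pm,t_0,\rho)\le N\varepsilon\rho^\kappa,\qquad0<\rho\le\rho_0 .
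\end{equation}

\medskip
\noindent\textit{Step 3. An initial time.}
By the maximal inequality in time, there is $t_1\in(-\rho_0^2,-\frac12\rho_0^2)$, carrying no singular point, such that
$$
\int_{|t-t_1|<\rho^2,\ t<0}\|\bv\|_{H^1(B(3/4))}^2\dd t\le K^N\rho^2,\qquad0<\rho\le\rho_0 .
$$
For $t_0\ge t_1$, \eqref{Fbound} shows that every $\rho\in[\sqrt{t_0-t_1},\rho_0]$ is favorable. So $\M(a,t_0,\rho)\le N\varepsilon(\rho+\sqrt{t_0-t_1})^\kappa$.

For $a_-\le a\le a_+$ and $t_1\le t<0$, let
$$
d=d(a,t)=\min\big(a-a_-,\ a_+-a,\ \sqrt{t-t_1}\big)\le\rho_0 .
$$
The last estimate and \eqref{side} give
\begin{equation}\label{bdry}
|\Gamma(r,Z(a,t),t)|\le N\varepsilon(r+d)^\kappa,\qquad0<r\le\rho_0 .
\end{equation}

\medskip
\noindent\textit{Step 4. Continuation.}
Let
$$
\mathcal U=\{r\le\rho_0,\ Z(a_-,t)\le x_3\le Z(a_+,t),\ t_1\le t<0\}.
$$
Let $t^*\in[t_1,0]$ be the largest time such that all points of $\mathcal U\cap\{t<t^*\}$ are regular and satisfy
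\begin{equation}\label{boot}
|\Gamma|\le c_0\ln^{-2}(e/r).
\end{equation}
Take $(a,t)$ with $t<t^*$ and $d>0$. The closure of $\tilde Q(a,t,d/4)$ lies in this set. We apply Lemma \ref{vort} there, in the moving frame and after rescaling, with $(K/d)^N$ in place of $K$. Note that \eqref{boot} is preserved when we zoom in. Since $\nabla\cdot\bv=0$ and $\nabla\times\bv=\bo$, we obtain
\begin{equation}\label{inner}
\|\nabla\bv\|_{L^{2,\infty}(\tilde Q(a,t,d/16))}+\|\bv\|_{L^{6,\infty}(\tilde Q(a,t,d/16))}\le(K/d)^N .
\end{equation}
By \eqref{Fbound}, all radii below $\rho_*=(d/K)^{N_2}$ are then favorable at $(a,t)$, for some $N_2(p,q)\ge1$.

If $r\le\rho_*^2$, then \eqref{fav} gives $|\Gamma(r,Z(a,t),t)|\le N\varepsilon(r/\rho_*)^\kappa\le N\varepsilon r^{\kappa/2}$. If $r>\rho_*^2$, or if $d=0$, then $d\le Kr^{1/(2N_2)}$ and we use \eqref{bdry}. In both cases
\begin{equation}\label{better}
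|\Gamma|\le N\varepsilon r^{\kappa/(2N_2)}\le N\varepsilon\kappa^{-2}\ln^{-2}(e/r)\le\tfrac12c_0\ln^{-2}(e/r),
\end{equation}
provided that $\varepsilon\le\exp(-K^N)$ with $N$ large.

Suppose that $t^*<0$. The points of $\mathcal U\cap\{t=t^*\}$ with $d=0$ are regular by the choice of $a_\pm$ and $t_1$. The other axis points of this slice are regular by \eqref{inner} with $t\uparrow t^*$, since $\bw$ is bounded and $Z$ is Lipschitz. Thus $\Gamma\ln^2(e/r)$ is continuous near this compact slice. On the slice \eqref{better} holds, by continuity if $t^*>t_1$ and by \eqref{bdry} if $t^*=t_1$. So regularity and \eqref{boot} persist beyond $t^*$, a contradiction.

Hence $t^*=0$. Now \eqref{inner} with $a=0$ and $t\uparrow0$ shows that the origin is regular. \qed

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that the origin is singular. For $R_0\in(\frac1{16},\frac14]$ put $R_k=4^{-k}R_0$, $G_k=G(R_k)$ and
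$$
S_k=\sum_{j<k}e^{-N_3(1+G_j^{q'})},
$$
where $N_3$ is the constant of Proposition \ref{osc}. The two propositions and \eqref{locmax} give
$$
\exp\big(-(2+G_k)^N\big)\le\sup_{Q(R_k)}|\Gamma|\le N_*e^{-S_k}.
$$
Hence $(1+S_{k+1})^2\le N_*\exp(G_k^{q'})$, and
$$
\sum_ke^{-(N_3+1)G_k^{q'}}\le N_*\sum_k\frac{S_{k+1}-S_k}{(1+S_{k+1})^2}\le N_* .
$$
The bound is uniform in $R_0$. Integrating it against $\dd R_0/R_0$ shows that the integral in \eqref{test} is finite for $N_0=N_3+1$.

In case (i) the exponential in \eqref{test} is at least $1/\ln\frac{100}R$ for small $R$. In case (ii), $G$ is bounded on infinitely many disjoint intervals $[R/2,R]$. In both cases the integral diverges.
\end{proof}

For the next two theorems we need to keep the short time intervals. Let $N_4$ be the constant of Lemma \ref{lemstrong} for $p=q=3$. Put $\lambda(R)=\Lambda(R)/(2N_4)$ and
\begin{equation}\label{euler}
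\bu_R(x,t)=\frac R{\lambda(R)}\bu\Big(Rx,\frac{R^2t}{\lambda(R)}\Big),\qquad
\Pi_R(x,t)=\frac{R^2}{\lambda(R)^2}\Pi\Big(Rx,\frac{R^2t}{\lambda(R)}\Big).
\end{equation}
This pair solves the Navier--Stokes equations with viscosity $1/\lambda(R)$. Call $k$ \emph{good} if, for $R=4^{-k}$, the meridional part $\bb_R$ of $\bu_R$ satisfies \eqref{drift} with $p=q=3$.

\begin{lem}\label{few}
If the origin is singular and $C(R)\le\Lambda(R)^{N_*}$ for small $R$, then the good integers have density zero.
\end{lem}

\begin{proof}
For large $k$ let $R_k=4^{-k}$ and $\lambda_k=\lambda(R_k)\ge1$. Let $M_k$ be the supremum of $|\Gamma|$ on $B(R_k)\times(-R_k^2/\lambda_k,0)$. This sequence is nonincreasing. For good $k$, Lemma \ref{lemstrong} gives
$$
M_{k+1}\le\big(1-(\ln(100/R_k))^{-1/2}\big)M_k .
$$
Proposition \ref{small} at the radius $R_n\lambda_n^{-1/2}$ gives $M_n\ge\exp(-(\ln n)^{N_*})$. So at most $N_*n^{1/2}(\ln n)^{N_*}$ integers below $n$ are good.
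\end{proof}

The scaling \eqref{euler} is due to Seregin \cite{Ser24,Ser26}, who also derived the transport of $\Omega$ in the limit under further assumptions, including a bound on second derivatives. We need the following Liouville theorem. The reason behind it is that the vorticity seen at each small scale must have been transported there, and the total cost over all scales is infinite.

\begin{lem}\label{liou}
No axisymmetric distributional solution $(\bv,\pi)$ of the Euler equations in $\R^3\times(-\infty,0)$ without swirl satisfies both $\sup_{R>0}\E(R)<\infty$ and $\inf_{R>0}C(R)>0$.
\end{lem}

\begin{proof}
Suppose that $(\bv,\pi)$ is such a solution, with vorticity $\bo=r\Omega\be_\theta$. The fields $a\bv(ax,a^2t)$, $a>0$, obey the same bounds. By the Aubin--Lions lemma they are precompact in $L^3(Q(R))$ for each $R$. We claim that there is $L\ge1$ with
\begin{equation}\label{level}
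\big|Q(La)\cap\{L^{-1}\le a^3|\Omega|\le L\}\big|\ge a^5/L\qquad\text{for all }a>0 .
\end{equation}
Otherwise there is a sequence of rescalings whose vorticities, being locally bounded in $L^2$, tend to zero locally in measure. A limit of this sequence is curl-free and divergence-free, and its quantity $A$ is bounded. It therefore vanishes, which contradicts the lower bound on $C$.

Let $a_j=(2L)^{-j}$ and $S_j=Q(1)\cap\{\frac1{2L}<a_j^3|\Omega|<2L\}$. These sets are disjoint, so the numbers $\eta_j=\|\bo\|_{L^2(S_j)}$ satisfy $\sum\eta_j^2<\infty$. Let $\mu_j(x_3,t)$ be the area of the horizontal section of $S_j$. A planar set $S$ has $\int_Sr^2\ge|S|^2/N$, and hence
\begin{equation}\label{area}
a_j^{-3}\|\mu_j\|_{L^2}\le N_*\eta_j .
\end{equation}

Off the axis, $\partial_t\Omega+\nabla\cdot(\Omega\bv)=0$, with $\Omega$ and $\nabla\bv$ locally in $L^2$. By the commutator lemma of DiPerna and Lions \cite{DL}, the function $f_j=\Theta(a_j^3\Omega)$ solves the same equation for every $\Theta\in C_c^\infty(\R)$. It does so across the axis as well, since $f_j$ is bounded and $\bv\in L^2_{\rm loc}$. Choose $0\le\Theta\le1$ equal to $1$ on $\{L^{-1}\le|s|\le L\}$ and supported in $\{\frac1{2L}<|s|<2L\}$. With a cut-off $\varphi$ between $B(\frac12)$ and $B(1)$, put
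$$
y_j(t)=a_j^{-3}\int f_j\varphi\dd x,\qquad-1<t<0 .
$$
For large $j$, \eqref{level} gives $\sup y_j\ge L^{-3}$, while \eqref{area} gives $\inf y_j\le N_*\eta_j\to0$.

Let $m(x_3,t)$ be the $H^1$ norm of $\bv$ on the horizontal unit disc, so that $m\in L^2((-1,1)\times(-1,0))$. Considering $\mu_j\ge a_j^8$ and $\mu_j<a_j^8$ separately, we have $\mu_j(\ln(10/\mu_j))^{1/2}\le N_*(\sqrt j\,\mu_j+a_j^4)$. So \eqref{trud} and \eqref{area} yield, for large $j$,
\begin{align*}
\frac1{2L^3}\le\int_{-1}^0|y_j'|\dd t&\le Na_j^{-3}\iint_{S_j}|\bv|\\
&\le N_*a_j^{-3}\iint\big(\sqrt j\,\mu_j+a_j^4\big)m\dd x_3\dd t\le N_*\big(\sqrt j\,\eta_j+a_j\big).
\end{align*}
Thus $\eta_j^2\ge1/(N_*j)$ for large $j$, contradicting $\sum\eta_j^2<\infty$.
\end{proof}

We recall the standard inequalities (see \cite{GKT,LR}), valid for $0<2\rho\le R\le\frac12$:
\begin{equation}\label{std}
\begin{aligned}
A(R)&\le N\big(1+C(2R)+D(2R)\big),\\
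C(\rho)&\le N\tfrac\rho RC(R)+N\big(\tfrac R\rho\big)^2A(R)^{1/2}E(R),\\
D(\rho)&\le N\tfrac\rho RD(R)+N\big(\tfrac R\rho\big)^2\min\big\{C(R),A(R)^{1/2}E(R)\big\}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{std} and Young's inequality, there is an absolute $\theta\in(0,1)$ with
$$
(C+D)(\theta R)\le\tfrac12(C+D)(R)+N(1+E(R)^2).
$$
So $E\le N_*\Lambda$ implies $A+C+D\le N_*\Lambda^2$.

Suppose that the origin is singular. By Lemma \ref{few} there are $k_n\to\infty$ such that no integer within distance $n$ of $k_n$ is good. Consider \eqref{euler} with $R=4^{-k_n}$. For fixed $a>0$ and large $n$, the quantities $A,E,D$ of the rescaled pair at radius $a$ are at most
$$
\lambda(R)^{-2}A(aR),\qquad\lambda(R)^{-1}E(aR),\qquad\lambda(R)^{-2}D(aR),
$$
and $\lambda(aR)/\lambda(R)\to1$. By the Aubin--Lions lemma, a subsequence of the velocities converges in every $L^3(Q(a))$, and the pressures converge weakly. The limit is an axisymmetric Euler solution with $\sup_a\E(a)\le N_*$. It has no swirl, because $|ru_R^\theta|\le N_*/\lambda(R)$.

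If $k$ is not good, then $\|\bb_{4^{-k}}\|_{L^3(Q(1))}>1$. Hence the limit has $C(4^i)\ge1$ for all $i\in\mathbb Z$, and so $C\ge\frac1{16}$ at all radii. This contradicts Lemma \ref{liou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that the upper limit is zero, and write $\dot B=\dot B^{-1}_{\infty,\infty}(\R^3)$. Then $R^{-1/3}\|\bb\|_{L^6(-R^2,0;\dot B)}=O(\Lambda(R))$. By \cite[Lemma 4.2]{CTZ}, whose proof applies to every power of $\Lambda$, this implies $\E(R)=O(\Lambda(R)^6)$. In particular $C(R)=O(\Lambda(R)^9)$. Writing $\Lambda=\Lambda(R)$, we have as $R\to0$
$$
\|\bb_R\|_{L^4(-1,0;\dot B)}=o(1/\ln\Lambda),\qquad\|\nabla\bb_R\|_{L^2(B(2)\times(-1,0))}=O(\Lambda^3).
$$
Let $\eta$ be a standard mollifier, write $\psi_\tau=\tau^{-3}\psi(\cdot/\tau)$, and take $\delta=\Lambda^{-16}$. Since $\partial_\tau\eta_\tau=-\nabla\cdot(x\eta)_\tau$,
$$
\bb_R=\bb_R*\eta_1+(\bb_R-\bb_R*\eta_\delta)+\nabla\cdot\Psi,\qquad\Psi_{ij}=\int_\delta^1b_R^i*(x_j\eta)_\tau\dd\tau .
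$$
For $\psi\in C_c^\infty$ one has $\|f*\psi_\tau\|_{L^\infty}\le N(\psi)\tau^{-1}\|f\|_{\dot B}$. So the first term and $\Psi$ tend to zero in $L^{\infty,4}(Q(1))$. The second term has norm $O(\delta^{1/4}\Lambda^3)=o(1)$ in $L^{4,2}(Q(1))$. Thus every large $k$ is good, contradicting Lemma \ref{few}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The point is that each scale leaves some angular momentum behind. Suppose that the upper limit is finite. Then $A+C+D=O(|\ln R|^{3\mu})$ by \eqref{std}. Let $\rho$ be small and $K=|\ln\rho|^{4\mu}$. Then $K$ bounds $A,C,D$ on $[\rho,\frac14]$, the function $\Gamma$ on $Q(\frac14)$, and $\|\bu(t)\|_{L^3(B(1))}$ for $-\rho^{1/2}\le t\le-\rho^2$.

Let $\rho^{1/2}\le R\le\rho^{1/4}$. By \eqref{LRC} and \eqref{locmax}, $\iint_{Q(R)}\Gamma^2\ge K^{-N}R^5$. As $0\le\Gamma\le K$, there is $t_R\in(-R^2,-\rho^2)$ with $\int_{B(R)}\Gamma(x,t_R)\dd x\ge K^{-N}R^3$.

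Let $\varphi$ be a radial cut-off between $B(L/2)$ and $B(L)$, where $2R\le L\le\frac14$, and put $y=\int\Gamma\varphi^3\dd x$. As in \eqref{id}, but with no axis term,
\begin{align*}
y'=\int\Gamma\Big(\bb\cdot\nabla+\Delta+\frac2r\partial_r\Big)\varphi^3&\ge-\frac NL\int\Gamma\varphi^2\Big(|\bb|+\frac1L\Big)\\
&\ge-\frac{NK^{4/3}}L\,y^{2/3}.
\end{align*}
So $y^{1/3}$ drops by at most $NK^{4/3}R^2/L$ between $t_R$ and $-\rho^2$. Taking $L=K^NR$ with $N$ large, we get $y(-\rho^2)\ge K^{-N}R^3$. Since $\Gamma\le K$, at least half of this integral comes from a shell $\{K^{-N}R<|x|<K^NR\}$. By H\"older's inequality, the integral of $|u^\theta(\cdot,-\rho^2)|^3$ over the shell is at least $K^{-N}$.

As $R$ varies we find $|\ln\rho|/(N\ln K)$ disjoint shells of this kind. Hence $|\ln\rho|\le K^N=|\ln\rho|^{4\mu N}$ with an absolute $N$. This is false if $4\mu N<1$.
\end{proof}

\appendix
\section{}

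\begin{lem}
{\rm(a)} If $(p,q)$ is admissible, then for all sufficiently small $\vartheta>0$ we have, on $B(\sigma)\times I$ with $\frac14\le\sigma\le1$ and $|I|\le1$,
\begin{equation}\label{interp}
\|f\|_{L^{2p',2q'}}\le N\|f\|_V^{1-\vartheta}\|f\|_{L^{1/2}}^\vartheta .
\end{equation}
{\rm(b)} For $f\in\dot H^1(\R^3)$,
\begin{equation}\label{hardy}
\int_{B(1)}\frac{f^2}{r^2\ln^2(e/r)}\dd x\le N\int_{\R^3}|\nabla f|^2\dd x .
\end{equation}
{\rm(c)} If $S$ is a measurable subset of a planar disc $\mathbb D$ of radius between $\frac14$ and $1$, then
\begin{equation}\label{trud}
\int_S|f|\le N|S|\Big(\ln\frac{10}{|S|}\Big)^{1/2}\|f\|_{H^1(\mathbb D)} .
\end{equation}
\end{lem}

\begin{proof}
(a) We have $2\le2p'<6$, $2\le2q'<\infty$ and $\frac3{2p'}+\frac2{2q'}>\frac32$. Define $p_1,q_1$ by $\frac1{2p'}=\frac{1-\vartheta}{p_1}+2\vartheta$ and $\frac1{2q'}=\frac{1-\vartheta}{q_1}+2\vartheta$. For small $\vartheta$ they satisfy the same conditions as $2p',2q'$, so $V\subset L^{p_1,q_1}$. Apply H\"older's inequality.

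(b) For functions supported in $\{r<e\}$ this is Leray's planar Hardy inequality, integrated in $x_3$. In general, multiply $f$ by a cut-off supported in $B(2)$ and use Sobolev's inequality.

(c) Use H\"older's inequality and $\|f\|_{L^s(\mathbb D)}\le N\sqrt s\,\|f\|_{H^1(\mathbb D)}$ with $s=2\ln(10/|S|)$.
\end{proof}

\begin{lem}[{\cite[Chapter V, Lemma 3.1]{Gia}}]\label{iter}
Let $Y\ge0$ be bounded on an interval. If $Y(\sigma)\le\frac12Y(\sigma')+M(\sigma'-\sigma)^{-k}$ for all $\sigma<\sigma'$ in it, then $Y(\sigma)\le N(k)M(\sigma'-\sigma)^{-k}$ for all such $\sigma,\sigma'$.
\end{lem}

The last lemma shows that \eqref{test} is sharp for the linear equation. It applies, for instance, to $\lambda=8\Lambda$. The drift is not claimed to come from a solution of \eqref{NS}.

\begin{lem}[a collapsing ring]\label{example}
Let $\lambda\ge1$ be smooth on some interval $(0,R_0)$, with
$$
-\tfrac12\le R\lambda'(R)\le0,\qquad\int_0^{R_0}e^{-\lambda(R)/4}\frac{\dd R}R<\infty .
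$$
Then, on some $\R^3\times[-T,0)$, there are a smooth axisymmetric divergence-free field $\bb$ and a smooth solution $0\le\Gamma\le1$ of \eqref{Gamma}, vanishing on the axis, such that for all small $R$ and all admissible pairs with $\frac3p+\frac2q>1$,
$$
\sup_{Q(R)}\Gamma\ge\frac12,\qquad G(R)^{q'}+\frac1R\iint_{Q(R)}|\nabla\bb|^2\le N\lambda(R).
$$
\end{lem}

\begin{proof}
Define $\ell(t)>0$ by $\ell\dot\ell=-13\lambda(\ell)$ and $\ell(0-)=0$, and write $\lambda=\lambda(\ell(t))$. Put
$$
Y=\frac{(r^2-\ell^2)^2}{\ell^4}+\frac{x_3^2}{\ell^2},\qquad
\bb=\nabla\times\Big(\frac{13\lambda x_3}r\,\chi\Big(\frac r\ell,\frac{x_3}\ell\Big)\be_\theta\Big).
$$
Here $\chi\in C_c^\infty((\frac12,2)\times(-1,1))$ equals $1$ near the set corresponding to $Y\le\frac14$. We have $|\bb|+\ell|\nabla\bb|\le N\lambda/\ell$, and $\bb$ is supported in $\{\ell/2\le|x|\le3\ell\}$. Also $|\dd t|=\ell\dd\ell/(13\lambda)$ and $\lambda(\ell)\le\lambda(R)+\frac12\ln_+(R/\ell)$. Integrating over $\ell\le2R$, or taking the supremum if $q=\infty$, gives the bounds on $\bb$.

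Let $\Gamma$ solve \eqref{Gamma} with smooth axisymmetric data in $[0,1]$, compactly supported off the axis and equal to $1$ on $\{Y\le\frac14\}$. It exists because $\Gamma/r^2$ solves a linear parabolic equation with smooth coefficients in $\R^5$. The maximum principle gives $0\le\Gamma\le1$.

On $\{Y\le\frac14\}$ we have $\bb=\ell\dot\ell\,\be_r/r$, so $r^2-\ell^2$ and $x_3$ are transported. With $\Delta_*=\Delta-\frac2r\partial_r$, we compute there
$$
(\partial_t+\bb\cdot\nabla)Y\ge\frac{26\lambda Y}{\ell^2},\quad|\nabla Y|^2\le\frac{24Y}{\ell^2},\quad\Delta_*Y\le\frac{14}{\ell^2},\quad0\le\dot\lambda\le\frac{8\lambda}{\ell^2}.
$$
Hence $P=e^{\lambda(Y-1/4)}$ satisfies
$$
(\partial_t+\bb\cdot\nabla-\Delta_*)P\ge\frac\lambda{\ell^2}(2\lambda Y-16)P\ge-16e^8\frac\lambda{\ell^2}e^{-\lambda/4}=:-h(t).
$$
For small $T$,
$$
\int_{-T}^0h\dd t=\frac{16e^8}{13}\int_0^{\ell(-T)}e^{-\lambda(R)/4}\frac{\dd R}R\le\frac14 .
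$$
The maximum principle in $\{Y<\frac14\}$ gives $\Gamma+P+\int_{-T}^th\ge1$. Thus $\Gamma(\ell(t),0,t)\ge\frac34-e^{-\lambda/4}$, and $\lambda\to\infty$ as $t\to0$.
\end{proof}

\end{document}
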